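\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A linear equation and Edgeworth expansions for the two-time distribution of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint distribution of the Kardar--Parisi--Zhang (KPZ) fixed point at two different times. For the half-Brownian initial condition with drift parameter $w$, we prove that the joint distribution function satisfies a closed \emph{linear} partial differential equation with polynomial coefficients. It is of third order in $w$ and of first order in each other variable. The narrow-wedge two-time distribution is the limit of this solution as $w\to+\infty$. The equation is a two-time counterpart of the Bloemendal--Vir\'ag equation for the Tracy--Widom law. We also prove that the multi-time distributions of exponential last passage percolation have Edgeworth expansions to all orders around the KPZ fixed point. For two times, every term is a linear differential operator with rational coefficients applied to the limit. Both results follow from a family of integration-by-parts identities for Liu's multi-time formula.
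\end{abstract}

\section{Introduction}

\subsection{Background on the multi-time distributions of the KPZ fixed point.}

The KPZ fixed point is the Markov process that is expected to describe the large-scale fluctuations of all one-dimensional growth models in the KPZ class. Matetski, Quastel and Remenik \cite{MQR21} constructed it as the scaling limit of the totally asymmetric simple exclusion process (TASEP). In terms of the directed landscape $\mathcal L$ of \cite{DOV22}, the process started from $h_0$ is $\sup_y\{h_0(y)+\mathcal L(y,0;x,\tau)\}$; see \cite{NQR20}. Its distribution at a fixed time is a Fredholm determinant. Formulas at different times were found by Johansson \cite{Joh19}, Johansson and Rahman \cite{JR21} and Liu \cite{Liu22}. They are contour integrals of Fredholm determinants, and their structure is much less well understood.

These formulas have been used to describe the process conditioned on a large height: before the high point in \cite{LW24}, after it in \cite{NZ22}, near it in \cite{LZ25}, and at the edge of the affected region in \cite{LLY26}. Nissim and Zhang \cite{NZ22} found that after the high point the conditional law tends to the GUE Tracy--Widom law, and that the first two corrections are derivatives of that law. They compared this with the Edgeworth expansion in the central limit theorem, and asked whether the same phenomenon occurs in TASEP, last passage percolation and polymers. For one-point laws, corrections of this form are known in low orders \cite{FF11,Bor24,Bor25}, and Bornemann conjectured that the form persists to all orders; see also \cite{LMZ26}. We know of no such expansion for a distribution at several times.

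In the classical Edgeworth expansion, polynomial factors and derivatives can be exchanged because the Gaussian density satisfies a linear differential equation. The Tracy--Widom law is also governed by a linear equation, once a parameter is added. Let $\rF(w;h)$ be its rank-one spiked deformation \cite{BBP05}. Bloemendal and Vir\'ag \cite{BV13} proved that
\begin{equation}\label{BV}
\partial_w^2\rF-(w^2-h)\,\partial_w\rF+\partial_h\rF=0 .
\end{equation}
For several points at one time there are nonlinear equations, such as that of Adler and van Moerbeke \cite{AvM05} and the matrix KP equation of Quastel and Remenik \cite{QR22}. For different times, Baik, Prokhorov and Silva \cite{BPS23} obtained nonlinear matrix equations for the determinant \emph{inside} the contour integral. Being nonlinear, these do not pass through the integral. To our knowledge, apart from the symmetries, no differential equation was known for a two-time distribution function itself.

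In this paper we find such an equation, and it is linear. The identities behind it also give the Edgeworth expansion of the two-time law of last passage percolation.

\subsection{Main results.}

Let $B$ be a standard Brownian motion independent of $\mathcal L$. For $w\in\realR$ put
\[
\rH_w(x,\tau)=\sup_{y\ge0}\big\{\sqrt2B(y)-2wy+\mathcal L(y,0;x,\tau)\big\},\qquad
\rH_\infty(x,\tau)=\mathcal L(0,0;x,\tau).
\]
These are the KPZ fixed points with half-Brownian and narrow-wedge initial conditions. Let $\Omega_m$ be the set of $(\tau,x,h)\in(\realR^m)^3$ with $0=:\tau_0<\tau_1<\dots<\tau_m$. On $\Omega_m$ define
\[
\rF=\prob\big(\rH_w(x_a,\tau_a)\le h_a,\ 1\le a\le m\big),\qquad
\rF_\infty=\prob\big(\rH_\infty(x_a,\tau_a)\le h_a,\ 1\le a\le m\big),
\]
and set
\[
Q_a(w)=\tau_aw^2-2x_aw-h_a .
\]
For $m=2$, write $\partial_\tau=\partial_{\tau_1}+\partial_{\tau_2}$, $\partial_x=\partial_{x_1}+\partial_{x_2}$ and $\partial_h=\partial_{h_1}+\partial_{h_2}$. Let $c_k$ be the coefficient of $w^k$ in $Q_1Q_2$, so that
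\[
c_4=\tau_1\tau_2,\qquad c_3=-2(\tau_1x_2+\tau_2x_1),\qquad c_2=4x_1x_2-\tau_1h_2-\tau_2h_1 .
\]

\begin{thm}\label{thm:pde}
Let $m=2$. The two-time distribution function $\rF$ is smooth on $\realR\times\Omega_2$, tends to $\rF_\infty$ as $w\to+\infty$, and satisfies
\begin{equation}\label{PDE}
\begin{split}
3c_4\,\partial_\tau\rF
&+\partial_w\Big[\partial_w^2\rF-(Q_1+Q_2)\,\partial_w\rF+(\tau_1\partial_{h_1}+\tau_2\partial_{h_2})\rF\Big]+Q_1Q_2\,\partial_w\rF\\
&=(c_4w+c_3)\,\partial_x\rF+(c_4w^2+c_3w+c_2)\,\partial_h\rF .
\end{split}
\end{equation}
\end{thm}

\begin{rmk}
Equation \eqref{PDE} is an evolution equation in the age of the system. The lags $\tau_2-\tau_1$ and $x_2-x_1$ are not differentiated. Letting $\tau_2-\tau_1\downarrow0$ and using bounded convergence, we see that \eqref{PDE} also holds, in the sense of distributions, for two points at the same time.
\end{rmk}

\begin{rmk}
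We do not claim that \eqref{PDE} characterizes $\rF$. For $m\ge3$ our argument gives a linear relation of order $m+1$ in $w$, but we have not been able to close it; see Remark~\ref{rmk:m}.
\end{rmk}

We turn to the expansions. Let $G(M,N)$ be the last passage time from $(1,1)$ to $(M,N)$ with independent mean-one exponential weights. Fix $\alpha\in(0,1)$ and put $\bar\alpha=1-\alpha$. Given $\ep>0$, we attach to a triple $(M,N,T)$ the coordinates
\begin{equation}\label{coords}
\tau=\ep^3\Big(\frac N{\alpha^3}+\frac M{\bar\alpha^3}\Big),\qquad
x=\frac{\ep^2}2\Big(\frac N{\alpha^2}-\frac M{\bar\alpha^2}\Big),\qquad
h=\ep\Big(T-\frac N\alpha-\frac M{\bar\alpha}\Big).
\end{equation}
Bounded coordinates describe the KPZ window around the direction $N/M=\alpha^2/\bar\alpha^2$, at distance of order $\ep^{-3}$ from the origin.

\begin{thm}\label{thm:edge}
Let $m\ge1$. There are smooth functions $\rF^{(0)}=\rF_\infty,\rF^{(1)},\rF^{(2)},\dots$ on $\Omega_m$ such that, for every $J$,
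\begin{equation}\label{edge}
\prob\big(G(M_a,N_a)\le T_a,\ 1\le a\le m\big)=\sum_{j=0}^J\ep^j\,\rF^{(j)}(\tau,x,h)+\bigO(\ep^{J+1})
\end{equation}
as $\ep\to0$. This holds uniformly when the coordinates of the triples $(M_a,N_a,T_a)$ lie in a compact subset of $\Omega_m$, and it may be differentiated any number of times in $h$. Moreover:
\begin{enumerate}
\item[(i)] For every $m$,
\[
\rF^{(1)}=\frac{2\alpha-1}{4\alpha\bar\alpha}\sum_{a=1}^m\big(6x_a\partial_{\tau_a}-h_a\partial_{x_a}\big)\rF_\infty .
\]
\item[(ii)] For $m\le2$ and every $j$, we have $\rF^{(j)}=\mathcal P_j\rF_\infty$. Here $\mathcal P_j$ is a linear differential operator in $(\tau,x,h)$, given by a finite recursion. Its coefficients are polynomials in $\tau,x,h$ and in $(\tau_b-\tau_a)^{-1}$, $0\le a<b\le m$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:second}
For points on the diagonal ($\alpha=\frac12$, all $x_a=0$) and any $m$, the first correction vanishes and
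\[
\rF^{(2)}=\frac25\Big[6\sum_ah_a\partial_{\tau_a}-\sum_a\partial_{h_a}^2-\Big(\sum_a\partial_{h_a}\Big)^2\Big]\rF_\infty .
\]
For $m=1$ and $\tau=1$ this is $-\frac45(h^2\rF_{\rm GUE}'+\rF_{\rm GUE}'')$, which has the form found in \cite{Bor25}.
\end{rmk}

\begin{rmk}
Differentiate \eqref{edge} in $h_1$ for $m=2$ and for $m=1$, and divide. This gives a complete expansion of $\prob(G(M_2,N_2)\le T_2\mid G(M_1,N_1)=T_1)$, the last passage version of the conditional law studied in \cite{NZ22}, at any fixed scaled height $h_1$. All its terms are built from derivatives of the limiting one- and two-time distributions.
\end{rmk}

The method has precedents in random matrix theory and conformal field theory. Virasoro constraints for the Airy determinant are due to Adler, Shiota and van Moerbeke \cite{ASvM98}. Lemma~\ref{lm:ward} is a version of the $W$-algebra constraints for chains of matrix integrals \cite{KMMMP93,Kos92}, and \eqref{PDE} is derived in the manner of a null-vector equation \cite{BPZ84}. What we add is the observation that Liu's formula is such a chain. For two times, the quantities that the constraints leave undetermined are all derivatives in the physical parameters.

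\section{Preliminaries}

Throughout, $C$ denotes a constant that may change from line to line. For $\bn\in\mathbb Z_{\ge0}^m$ we write $|\bn|=\sum n_\ell$ and $\bn!=\prod n_\ell!$.

\subsection{Explicit formula for the joint distribution.}

For each $\bn$ we consider variables $\eta^{(\ell)}_i$ and $\xi^{(\ell)}_i$, with $1\le\ell\le m$ and $1\le i\le n_\ell$. A variable $z$ has a level $\ell(z)$ and a sign $\sigma(z)$. The sign is $+1$ for an $\eta$ and $-1$ for a $\xi$. Put
\[
\mathcal C_\bn=\prod_{\substack{\{z,z'\}\\ \ell(z)=\ell(z')}}(z-z')^{2\sigma(z)\sigma(z')}
\prod_{\ell(z')=\ell(z)+1}(z-z')^{-\sigma(z)\sigma(z')},
\]
where the first product is over unordered pairs of different variables.

The $\eta$'s are integrated over $2m-1$ nested counterclockwise contours around $-1$, and the $\xi$'s over $2m-1$ such contours around $0$. The two families lie in disjoint simply connected regions. In each family the contours are, from the outermost to the innermost,
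\[
\Gamma_m^{\rm out},\dots,\Gamma_2^{\rm out},\ \Gamma_1,\ \Gamma_2^{\rm in},\dots,\Gamma_m^{\rm in}.
\]
The symbol $\int\dd\nu_\bn$ denotes the following operation. Apply $\int_{\Gamma_1}\frac{\dd z}{2\pi\ii}$ to each variable of level $1$, and
\[
\frac1{1-\theta_{\ell-1}}\Big(\int_{\Gamma_\ell^{\rm in}}-\,\theta_{\ell-1}\int_{\Gamma_\ell^{\rm out}}\Big)\frac{\dd z}{2\pi\ii}
\]
to each variable of level $\ell\ge2$. Then integrate over the circles $|\theta_\ell|=\frac12$ against
\[
\prod_{\ell=1}^{m-1}(1-\theta_\ell)^{n_\ell-1}(1-\theta_\ell^{-1})^{n_{\ell+1}}\frac{\dd\theta_\ell}{2\pi\ii\theta_\ell}.
\]
We use only that this is a linear combination of integrals over products of the contours, with coefficients of total modulus at most $C^{1+|\bn|}$.

Let $X_1(T)>X_2(T)>\cdots$ be the particles of TASEP with rate-one jumps to the right. Fix integers $N_\ell\ge1$ and $M_\ell$, and times $0<T_1<\dots<T_m$. Set
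\[
\mathcal A=\bigcap_{\ell=1}^m\{X_{N_\ell}(T_\ell)\ge M_\ell-N_\ell\},\qquad
g_\ell(\zeta)=\zeta^{N_\ell}(1+\zeta)^{-M_\ell}e^{T_\ell\zeta},\qquad g_0=1 .
\]
For the step initial condition $X_i(0)=-i$, the standard coupling identifies $\mathcal A$ with the event in \eqref{edge}. The next statement is Theorem 2.1 of \cite{Liu22}, in its series form.

\begin{prop}[Liu]\label{prop:liu}
For TASEP with $K\ge\max N_\ell$ particles started from $y=(y_1,\dots,y_K)$,
\begin{equation}\label{liu}
\prob(\mathcal A)=\sum_\bn\frac1{(\bn!)^2}\int\Xi\;\mathcal C_\bn\prod_z\Big(\frac{g_{\ell(z)}(z)}{g_{\ell(z)-1}(z)}\Big)^{\sigma(z)}\dd\nu_\bn ,
\qquad
\Xi=\frac{\det\big[\mathcal K_y(\xi^{(1)}_i,\eta^{(1)}_j)\big]}{\det\big[(\xi^{(1)}_i-\eta^{(1)}_j)^{-1}\big]} .
\end{equation}
The kernel $\mathcal K_y$ is given in \eqref{Kess}. For the step initial condition, $\Xi=1$.
\end{prop}

We also need the step-Bernoulli initial condition of density $\rho\in(0,1)$. Here the negative sites are occupied independently with probability $\rho$, and the other sites are empty.

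\begin{prop}\label{prop:bern}
For the step-Bernoulli initial condition, the series in \eqref{liu} gives $\prob(\mathcal A)$ with
\[
\Xi=\prod_{\ell(z)=1}\varphi(z)^{\sigma(z)},\qquad\varphi(\zeta)=\frac{\rho(1+\zeta)}{\rho+\zeta},
\]
provided that the $\eta$-contours enclose $-\rho$ as well as $-1$.
\end{prop}

We prove this in the Appendix. Multi-time formulas of a different shape for inhomogeneous models appear in \cite{JR22}.

\subsection{The limiting series.}

Fix $c\in\realR$. Replace the $\eta$-contours by the wedges $\{d+te^{\pm\ii\pi/4}:t\ge0\}$, oriented downwards, with $d=c+1,\dots,c+2m-1$ from the outermost to the innermost. Replace the $\xi$-contours by the mirror images of these wedges in the line $\Re z=c$, oriented upwards. Any two of the contours are at distance at least $2^{-1/2}$. For $0\le a\le m$ put
\[
q_k^{(a)}=\sum_{\ell(z)=a}\sigma(z)z^k-\sum_{\ell(z)=a+1}\sigma(z)z^k,\qquad
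j_a(s)=\sum_{\ell(z)=a}\frac{\sigma(z)}{s-z}-\sum_{\ell(z)=a+1}\frac{\sigma(z)}{s-z},
\]
where the levels $0$ and $m+1$ are empty. The signs on each level sum to zero, so
\begin{equation}\label{jq}
j_a(s)=\sum_{k\ge1}q_k^{(a)}s^{-k-1}\ \text{ for large }s,\qquad\sum_{a=0}^mj_a=0,\qquad\sum_{a=0}^mq_k^{(a)}=0 .
\end{equation}
Let $U_0=0$ and $U_a(z)=\frac13\tau_az^3-x_az^2-h_az$. Then $U_a'=Q_a$, with $Q_0=0$. For a function $f$ of the variables, define
\begin{equation}\label{bracket}
\av f=\sum_\bn\frac1{(\bn!)^2}\int f\,\mathcal C_\bn\prod_ze^{\sigma(z)(U_{\ell(z)}-U_{\ell(z)-1})(z)}\,\dd\nu_\bn .
\end{equation}
Each exponential factor decays cubically along its contour. Hence, by the bound \eqref{hadamard} below, \eqref{bracket} converges absolutely and locally uniformly on $\Omega_m$ whenever $|f|\le C\prod_zC(1+|z|)^C$. This covers all polynomials in the $q_k^{(a)}$, in the $j_a(w)$ and their derivatives, and in
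\[
\Psi=\Psi(w)=\prod_{\ell(z)=1}(w-z)^{-\sigma(z)},\qquad w>c+2m-1 .
\]
The product of exponentials in \eqref{bracket} equals $\exp\sum_{a\ge1}(\frac13\tau_aq_3^{(a)}-x_aq_2^{(a)}-h_aq_1^{(a)})$. Thus, for $a\ge1$ and $f$ independent of $(\tau,x,h)$,
\begin{equation}\label{derivs}
\av{q_1^{(a)}f}=-\partial_{h_a}\av f,\qquad
\av{q_2^{(a)}f}=-\partial_{x_a}\av f,\qquad
\av{q_3^{(a)}f}=3\partial_{\tau_a}\av f .
\end{equation}

\section{Proof of Theorems \ref{thm:pde} and \ref{thm:edge}}

\subsection*{Outline}

We first show that $\rF=\av\Psi$ and $\rF_\infty=\av1$, and that the terms of \eqref{edge} are averages of polynomials in the $q_k^{(a)}$. This is the only asymptotic input; it is stated in Lemma~\ref{lm:main} and proved in Section~\ref{sec:asym}. In Section~\ref{sec:ward} we build a polynomial in $j_0,\dots,j_m$ whose poles in $s$ disappear on averaging. Evaluating this identity at $s=w$ gives \eqref{PDE}. Expanding it at $s=\infty$ removes all $q_k^{(a)}$ with $k\ge2m$, and for $m\le2$ the remaining ones are the derivatives \eqref{derivs}.

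For $k\ge4$ put
\begin{equation}\label{kappa}
\kappa_{a,k}(\delta)=\delta^{k-3}\Big[(\alpha\tau_a-2\delta x_a)\,\bar\alpha^{3-k}+(\bar\alpha\tau_a+2\delta x_a)(-\alpha)^{3-k}\Big].
\end{equation}
Define polynomials $E_j$ in the $q_k^{(a)}$ by the formal expansion
\[
\exp\Big(\sum_{a=1}^m\sum_{k\ge4}\frac{\kappa_{a,k}(\delta)}k\,q_k^{(a)}\Big)=\sum_{j\ge0}\delta^jE_j .
\]

\begin{lm}\label{lm:main}
Fix $c\in\realR$, and let $(\tau,x,h)$ be the coordinates \eqref{coords} of the triples $(M_a,N_a,T_a)$.
\begin{enumerate}
\item[(a)] For the step initial condition, $\prob(\mathcal A)=\sum_{j\le J}\ep^j\av{E_j}+\bigO(\ep^{J+1})$ uniformly on compact subsets of $\Omega_m$. The expansion may be differentiated in $h$.
\item[(b)] Let $\alpha=\frac12$ and $w>c+2m-1$, and take the step-Bernoulli initial condition with $\rho=\frac12+\ep w$. If the coordinates converge to a point of $\Omega_m$ as $\ep\to0$, then $\prob(\mathcal A)$ converges to the value of $\av{\Psi(w)}$ at that point.
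\end{enumerate}
\end{lm}

To identify the limits, let $\mathfrak h(T,i)=-i-2\#\{k:X_k(T)\ge i\}$ be the height function of TASEP, and put
\[
\mathfrak h^\ep(x,\tau)=2\ep\,\mathfrak h\Big(\frac\tau{4\ep^3},-\frac x{2\ep^2}\Big)+\frac\tau{4\ep^2}.
\]
We use the convergence theorem of \cite[Section 3]{MQR21}, together with the reflection symmetry of the limit. If $\mathfrak h^\ep(\cdot,0)$ converges in law to $h_0$ in the space UC of upper semicontinuous functions with at most linear growth, then $\mathfrak h^\ep$ converges to the KPZ fixed point started from $h_0$, jointly at finitely many positive times and locally uniformly in $x$. The step initial condition gives the narrow wedge. For $\rho=\frac12+\ep w$, Donsker's theorem gives $h_0(y)=\sqrt2B(y)-2wy$ on $y\ge0$, and $h_0=-\infty$ elsewhere.

Take $\alpha=\frac12$ and $T_a=\tau_a/(4\ep^3)$. Choose integers $M_a,N_a$ so that the coordinates converge to $(\tau,x,h)$. The event $X_N(T)\ge M-N$ is the same as $\mathfrak h(T,M-N)\le-(M+N)$, which reads
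\[
\mathfrak h^\ep\big(2\ep^2(N-M),\,4\ep^3T\big)\le\ep(T-2M-2N).
\]
The limits in Lemma~\ref{lm:main} are continuous in $h$. Therefore
\begin{equation}\label{ident}
\rF_\infty=\av1,\qquad\rF=\av{\Psi(w)}\quad\text{for }w>c+2m-1 .
\end{equation}
Since $c$ is arbitrary, $\rF$ is smooth on $\realR\times\Omega_m$. We have
\[
\Psi=\prod_i\Big(1+\frac{\eta_i^{(1)}-\xi_i^{(1)}}{w-\eta_i^{(1)}}\Big),
\]
and the distance from $w$ to the contours tends to infinity as $w\to+\infty$. So $\rF\to\rF_\infty$ by dominated convergence.

\subsection{Ward identities.}\label{sec:ward}

Let $V_0,\dots,V_m$ be rational functions with no poles on the contours. Let
\[
\Phi=\mathcal C_\bn\prod_ze^{\sigma(z)W_{\ell(z)}(z)},\qquad W_\ell'=V_\ell-V_{\ell-1},
\]
and define
\[
v_a(s)=V_a(s)+j_a(s),\qquad P(\lambda,s)=\prod_{a=0}^m\big(\lambda-v_a(s)\big).
\]

\begin{lm}\label{lm:ward}
Suppose that the variables are distinct. Let $z$ be one of them, of level $\ell$, and put $R(s)=\prod_{a\ne\ell-1,\ell}(\lambda-v_a(s))$. Then the principal part of $P(\lambda,s)$ at $s=z$ is
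\begin{equation}\label{ward}
-\frac1\Phi\,\frac\partial{\partial z}\bigg[\frac{\Phi\,R(z)}{s-z}\bigg].
\end{equation}
\end{lm}

\begin{proof}
Variables of level $\ell$ occur only in $v_\ell$ and $v_{\ell-1}$. Hence the function $R$ does not depend on them, and it is regular at $z$. With $\sigma=\sigma(z)$, write
\[
v_\ell(s)=\frac\sigma{s-z}+A(s),\qquad v_{\ell-1}(s)=-\frac\sigma{s-z}+B(s),
\]
where $A$ and $B$ are regular at $z$. By the definitions of $j_a$ and $\mathcal C_\bn$,
\[
A(z)-B(z)=W_\ell'(z)+\sum_{\substack{\ell(z')=\ell\\z'\ne z}}\frac{2\sigma(z')}{z-z'}-\sum_{\ell(z')=\ell\pm1}\frac{\sigma(z')}{z-z'}=\sigma\,\partial_z\log\Phi .
\]
Also
\[
(\lambda-v_\ell)(\lambda-v_{\ell-1})=(\lambda-A)(\lambda-B)-\frac{\sigma(A-B)}{s-z}-\frac1{(s-z)^2}.
\]
After multiplication by $R(s)$, the principal part is
\[
-\frac{R(z)}{(s-z)^2}-\frac{R'(z)+R(z)\,\partial_z\log\Phi}{s-z},
\]
which is \eqref{ward}.
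\end{proof}

For a rational function $f$ of $s$, let $[f]_+$ be its polynomial part. Let $f^\circ$ be the sum of its principal parts at the integration variables.

Contours of different levels are disjoint, and so are the $\eta$- and $\xi$-contours. Thus $\Phi R(z)$ is holomorphic in $z$ near the contour of $z$. If $\Phi$ decays along the contours as in \eqref{bracket}, then $\Phi$ times \eqref{ward} integrates to zero in $z$. Consequently, for every $\bn$ and every $s$ off the contours,
\begin{equation}\label{wardint}
\int\Phi\,P^\circ(\lambda,s)\,\dd\nu_\bn=0 .
\end{equation}
The same holds for the coefficient of $s^{-i}$, $i\ge1$, in the expansion of $P^\circ$ at $s=\infty$: replace $(s-z)^{-1}$ by $z^{i-1}$ in \eqref{ward}. Taking coefficients in $\lambda$, we may replace $P$ by any elementary symmetric function $e_d(v_0,\dots,v_m)$.

\subsection{Proof of Theorem \ref{thm:pde}.}

It remains to prove \eqref{PDE}. Given $w$, choose $c<w-3$, and take
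\[
V_0(s)=\frac1{s-w},\qquad V_1=Q_1,\qquad V_2=Q_2 .
\]
Then $\Phi$ is the integrand of $\av\Psi$. Since $\partial_w\Psi=j_0(w)\Psi$, we have
\begin{equation}\label{wder}
\partial_w\rF=\av{\Psi\,j_0(w)},\qquad\partial_w^2\rF=\av{\Psi\,(j_0(w)^2+j_0'(w))} .
\end{equation}
Put $D=v_1v_2-Q_1Q_2=Q_1j_2+Q_2j_1+j_1j_2$, which is $\bigO(1)$ as $s\to\infty$. By \eqref{jq}, $v_1+v_2=Q_1+Q_2-j_0$. Up to terms with no poles at the integration variables, $e_2(v_0,v_1,v_2)$ and $e_3(v_0,v_1,v_2)$ are therefore equal to
\[
f_2=(Q_1+Q_2)j_0-j_0^2+D-\frac{j_0}{s-w},\qquad
f_3=Q_1Q_2\,j_0+j_0D+\frac D{s-w}.
\]
Using $j_a=\bigO(s^{-2})$ and $j_0=-j_1-j_2$, we find
\[
[f_2]_+=-[Q_1j_1+Q_2j_2]_+=-\tau_1q_1^{(1)}-\tau_2q_1^{(2)},\qquad[f_3]_+=[Q_1Q_2\,j_0]_+ .
\]
To obtain $f_d^\circ$, subtract from $f_d$ its polynomial part and its principal part at $w$. At $s=w$ this gives
\begin{align*}
f_2^\circ(w)&=(Q_1+Q_2)j_0-j_0^2-j_0'+D+\tau_1q_1^{(1)}+\tau_2q_1^{(2)},\\
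f_3^\circ(w)&=Q_1Q_2\,j_0+j_0D+D'-[Q_1Q_2\,j_0]_+,
\end{align*}
with all functions evaluated at $w$. By \eqref{wardint}, $\av{\Psi f_2^\circ(w)}=\av{\Psi f_3^\circ(w)}=0$.

The first identity, with \eqref{derivs} and \eqref{wder}, reads
\begin{equation}\label{first}
\av{\Psi D(w)}=\partial_w^2\rF-(Q_1+Q_2)\,\partial_w\rF+(\tau_1\partial_{h_1}+\tau_2\partial_{h_2})\rF .
\end{equation}
Since $\Psi\,(j_0D+D')=\partial_w(\Psi D)$, the second identity reads
\begin{equation}\label{second}
\partial_w\av{\Psi D(w)}+Q_1Q_2\,\partial_w\rF=\av{\Psi\,[Q_1Q_2\,j_0]_+(w)} .
\end{equation}
Finally,
\[
[Q_1Q_2\,j_0]_+(w)=(c_4w^2+c_3w+c_2)\,q_1^{(0)}+(c_4w+c_3)\,q_2^{(0)}+c_4\,q_3^{(0)} .
\]
By \eqref{jq} and \eqref{derivs}, the averages of $\Psi q_1^{(0)}$, $\Psi q_2^{(0)}$ and $\Psi q_3^{(0)}$ are $\partial_h\rF$, $\partial_x\rF$ and $-3\partial_\tau\rF$. Substituting these and \eqref{first} into \eqref{second} gives \eqref{PDE}. \qed

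\begin{rmk}\label{rmk:m}
For general $m$, put $S_d=\av{\Psi\,e_d(v_1,\dots,v_m)(w)}$, so that $S_0=\rF$ and $S_{m+1}=0$. The same computation gives
\[
\partial_wS_d+S_{d+1}=\av{\Psi\,[e_{d+1}(v_0,\dots,v_m)]_+(w)},\qquad 0\le d\le m .
\]
Eliminating $S_1,\dots,S_m$ leaves a relation of order $m+1$ in $w$. For $m=1$, $\tau=1$ and $x=0$ it is \eqref{BV}. For $m\ge3$ it contains $q_k^{(a)}$ with $k\ge4$, which \eqref{derivs} does not cover.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:edge}.}

By Lemma~\ref{lm:main}(a) and \eqref{ident}, the expansion \eqref{edge} holds with $\rF^{(j)}=\av{E_j}$. We now simplify these averages.

Regard the $q_k^{(a)}$ with $a\ge1$ as independent indeterminates, and let $f$ be a polynomial in them. Apply Lemma~\ref{lm:ward} with
\[
V_0=0,\qquad V_a(s)=Q_a(s)+\sum_kk\,\omega_{a,k}s^{k-1}\quad(a\ge1),
\]
where there is one parameter $\omega_{a,k}$ for each indeterminate occurring in $f$. Then $\Phi$ is the integrand of $\av1$ multiplied by $\exp(\sum\omega_{a,k}q_k^{(a)})$. As the $V_a$ are polynomials, $P$ and $P^\circ$ have the same negative powers of $s$ at infinity.

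Lemma~\ref{lm:ward} holds pointwise for all $\omega$. We apply $f(\partial_\omega)$ at $\omega=0$ first, and integrate afterwards. The result is
\begin{equation}\label{W}
\av{\mathcal W_{d,i}f}=0,\qquad1\le d\le m,\quad i\ge1 .
\end{equation}
Here $\mathcal W_{d,i}$ is the coefficient of $s^{-i}$ in $e_{d+1}(v_0,\dots,v_m)$, with each $\omega_{a,k}$ placed on the right and replaced by $\partial/\partial q_k^{(a)}$.

\emph{Proof of (ii).} Give $q_k^{(a)}$ weight $k$ and $\omega_{a,k}$ weight $-k$. For a monomial of $v_a$, add its weight to its degree in $s$. The sum is $2$ for $\tau_as^2$, at most $1$ for the other terms of $Q_a$, and $-1$ for every term containing a $q$ or an $\omega$.

A product of $d+1$ such monomials that contributes to $s^{-i}$ must contain a $q$. Its weight is therefore at most $k:=i+2d-1$. Equality holds only when it consists of one $q$ and $d$ factors of the form $\tau_bs^2$. Hence
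\[
\mathcal W_{d,i}=\sum_{a=0}^me_d(\tau_b:b\ne a)\,q_k^{(a)}+\text{terms of weight less than }k,
\]
where $b$ ranges over $\{0,\dots,m\}$.

Let $k\ge2m$. Then this relation is available for every $d=1,\dots,m$, and the relation $\sum_aq_k^{(a)}=0$ supplies the case $d=0$. The matrix $[e_d(\tau_b:b\ne a)]_{d,a=0}^m$ has determinant $\pm\prod_{a<b}(\tau_b-\tau_a)\neq0$. So for any monomial $f$, \eqref{W} expresses $\av{q_k^{(a)}f}$ as a combination of averages of monomials of smaller weight. The coefficients are polynomials in $\tau,x,h$ and the $(\tau_b-\tau_a)^{-1}$.

By induction on the weight, $\av{E_j}$ is such a combination of averages of monomials in the $q_k^{(a)}$ with $k\le2m-1$. If $m\le2$, only $k\le3$ remains. By \eqref{derivs} these averages are derivatives of $\rF_\infty$, which proves (ii).

\emph{Proof of (i) and of Remark~\ref{rmk:second}.} Take $f=1$ and $d=1$. We have $e_2=\frac12(\sum_aQ_a)^2-\frac12\sum_av_a^2$. So \eqref{W} says that every negative power of $s$ in $\sum_a(Q_aj_a+\frac12j_a^2)$ has average zero. The powers $s^{-3}$ and $s^{-4}$ give
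\begin{align*}
\sum_a\av{\tau_aq_4^{(a)}}&=\sum_a\av{2x_aq_3^{(a)}+h_aq_2^{(a)}},\\
\sum_a\av{\tau_aq_5^{(a)}}&=\sum_a\av{2x_aq_4^{(a)}+h_aq_3^{(a)}}-\frac12\sum_{a=0}^m\av{(q_1^{(a)})^2}.
\end{align*}
From \eqref{kappa}, $E_1=\frac{2\alpha-1}{4\alpha\bar\alpha}\sum_a\tau_aq_4^{(a)}$. When $\alpha=\frac12$ and $x=0$, we also have $E_2=\frac45\sum_a\tau_aq_5^{(a)}$. Both formulas now follow from \eqref{derivs}. \qed

\section{Proof of Lemma \ref{lm:main}}\label{sec:asym}

All constants are uniform for coordinates in a compact subset of $\Omega_m$ and for small $\ep$.

In \eqref{liu} substitute $\zeta=-\alpha-\ep z$ for every variable. The function $\mathcal C_\bn$ is homogeneous of degree $-2|\bn|$, which cancels the Jacobian. The constants $g_\ell(-\alpha)$ cancel because the signs on each level sum to zero. Thus $g_a$ is replaced by $e^{U_a^\ep}$, where $U_0^\ep=0$ and
\[
U_a^\ep(z)=N_a\log\Big(1+\frac{\ep z}\alpha\Big)-M_a\log\Big(1-\frac{\ep z}{\bar\alpha}\Big)-\ep T_az .
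\]
Solving \eqref{coords} gives $\ep^3N_a=\alpha^3(\bar\alpha\tau_a+2\ep x_a)$ and $\ep^3M_a=\bar\alpha^3(\alpha\tau_a-2\ep x_a)$. Hence
\begin{equation}\label{taylor}
U_a^\ep(z)=U_a(z)+\sum_{k\ge4}\kappa_{a,k}(\ep)\frac{z^k}k,\qquad\ep|z|<\min(\alpha,\bar\alpha).
\end{equation}
The increments $\Delta N$, $\Delta M$, $\Delta T$ from one level to the next are positive and of order $\ep^{-3}$.

The $\eta$-contours now surround $\bar\alpha/\ep$, and the $\xi$-contours surround $-\alpha/\ep$. Choose them to be the wedges of Section 2.2, closed by distant vertical segments at unit spacing. The factor $e^{-\sigma(z)\ep\Delta Tz}$ decays exponentially, and the rest of the integrand grows at most polynomially. So in each term we may send the vertical segments to infinity.

\subsection{Estimates on the exponents.}

Wedges of angle $\pi/4$ are used for a similar purpose in \cite{BCD21}.

\begin{lm}\label{lm:exp}
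Let $W=U_\ell^\ep-U_{\ell-1}^\ep$. On the contours of level $\ell$ we have $|e^{\sigma(z)W(z)}|\le Ce^{-|z|}$. This remains true if $h$ is given a bounded imaginary part.
\end{lm}

\begin{proof}
Let $d$ be the vertex of the wedge. Put $a_1=-\ep/(\alpha+\ep d)$, $a_2=\ep/(\bar\alpha-\ep d)$, $A_1=\Delta N|a_1|^3$ and $A_2=\Delta Ma_2^3$. The $A_i$ are bounded above and below by positive constants, and
\[
W'(d+u)=W'(d)+W''(d)u+\sum_{i=1,2}\frac{A_iu^2}{1-a_iu}.
\]
By \eqref{taylor}, $W(d)$ and $W'(d)$ are bounded. The number $W''(d)$ is real.

Let $\omega$ be the unit direction of a ray of the wedge, and let $\sigma$ be the sign of its variables. Then $\Re\omega^2=0$ and $\sigma\Re\omega^3=-2^{-1/2}$. For real $a$ and $t\ge0$ it follows that
\[
\sigma\Re\frac{\omega^3}{1-at\omega}=\sigma\,\frac{\Re\omega^3-at\Re\omega^2}{|1-at\omega|^2}=-\frac{2^{-1/2}}{|1-at\omega|^2}.
\]
Therefore
\[
\frac\dd{\dd t}\Re\big(\sigma W(d+t\omega)\big)\le C-\frac{t^2}{C(1+\ep t)^2}.
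\]
For small $\ep$, the right side is at most $-1$ once $t$ exceeds a constant. Integrating in $t$ proves the lemma.
\end{proof}

\subsection{Estimates on determinants.}

Put $n_0=n_{m+1}=0$. For $0\le a\le m$, consider the Cauchy matrix $[(z-z')^{-1}]$ of size $n_a+n_{a+1}$, with
\[
z\in\eta^{(a)}\cup\xi^{(a+1)},\qquad z'\in\xi^{(a)}\cup\eta^{(a+1)} .
\]
By Cauchy's formula, $\mathcal C_\bn$ is, up to sign, the product of the determinants of these $m+1$ matrices. Their entries have modulus at most $\sqrt2$. Hadamard's inequality and the bound $(n+n')^{n+n'}\le2^{n+n'}n^nn'^{\,n'}$ give
\begin{equation}\label{hadamard}
|\mathcal C_\bn|\le\prod_{a=0}^m\big(2(n_a+n_{a+1})\big)^{(n_a+n_{a+1})/2}\le4^{|\bn|}\prod_\ell n_\ell^{n_\ell}\le C^{|\bn|}\,\bn! .
\end{equation}
Together with Lemma~\ref{lm:exp}, this bounds the $\bn$-th term of the series by $C^{1+|\bn|}/\bn!$. The bound survives if we insert a factor $C(1+|z|)^Ce^{|z|/2}$ for each variable.

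\subsection{The expansion.}

\emph{Part (a).} Let $L=\ep^{-1/8}$. By the preceding bound, restricting all variables to $|z|\le L$ changes $\prob(\mathcal A)$ by $\bigO(e^{-L/2})$. The same is true of each $\av{E_j}$.

Keep $L$ and the coordinates fixed. In the restricted series, replace $\ep$ on the right side of \eqref{taylor} by a complex number $\delta$ with $|\delta|\le\ep^{1/2}$, and call the result $Z(\delta)$. For $|z|\le L$,
\[
\Big|\sum_{k\ge4}\kappa_{a,k}(\delta)\frac{z^k}k\Big|\le C|\delta|L^4\le C .
\]
Hence $Z$ is holomorphic and bounded by a constant on this disc. Its $j$-th Taylor coefficient is the restricted version of $\av{E_j}$. Cauchy's estimate gives, for every $J'$,
\[
\prob(\mathcal A)=Z(\ep)+\bigO(e^{-L/2})=\sum_{j\le J'}\ep^j\av{E_j}+\bigO\big(\ep^{(J'+1)/2}\big).
\]
Taking $J'=2J+1$ proves the expansion. The series is holomorphic in $h$, and all the estimates hold for $h$ in a complex neighbourhood. So the expansion may be differentiated in $h$.

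\emph{Part (b).} The point $\zeta=-\rho$ corresponds to $z=w$. It is enclosed by the $\eta$-contours because $w>c+2m-1$. Proposition~\ref{prop:bern} gives
\[
\Xi=\prod_{\ell(z)=1}\Big(\frac{1-2\ep z}{w-z}\Big)^{\sigma(z)} .
\]
On the contours each factor is at most $C(1+|z|)$ in modulus, and $\Xi\to\Psi(w)$ pointwise. By \eqref{taylor} and dominated convergence, $\prob(\mathcal A)\to\av{\Psi(w)}$. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:bern}}

We first recall Liu's kernel. Put $\mu_j=y_j+j$ for $j\le K$ and $\mu_j=\mu_K$ for $j>K$, and let $\lambda_j=\mu_j-\mu_K$. For a set $Z=\{\zeta_1,\dots,\zeta_r\}$ define
\[
\mathcal D_\lambda(Z)=\det\big[\zeta_i^{\,r-j}(1+\zeta_i)^{\lambda_j}\big]_{i,j=1}^r,\qquad
\mathcal G_\lambda=\frac{\mathcal D_\lambda}{\mathcal D_0},\qquad
\Xi_y(Z)=\frac{\mathcal D_\mu(Z)}{\mathcal D_0(Z)}=\mathcal G_\lambda(Z)\prod_i(1+\zeta_i)^{\mu_K}.
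\]
Setting one variable equal to $0$ gives the same ratios with $r-1$ variables. Thus $\mathcal G_\lambda$ is a symmetric function of degree at most $|\lambda|=\sum\lambda_j$, with constant term $1$. It is a polynomial in the power sums $p_1,\dots,p_{|\lambda|}$.

For two sets $U=\{u_i\}$ and $V=\{v_i\}$ of the same size $n$, let $\mathcal G_\lambda[U-V]$ be the value of this polynomial at $p_k=\sum u_i^k-\sum v_i^k$. Put
\[
\Xi_y[U-V]=\mathcal G_\lambda[U-V]\prod_i\Big(\frac{1+u_i}{1+v_i}\Big)^{\mu_K}.
\]
The kernel in Proposition~\ref{prop:liu} is
\begin{equation}\label{Kess}
\mathcal K_y(v,u)=\frac{\Xi_y[u-v]}{v-u}.
\end{equation}
From now on $U=\eta^{(1)}$, $V=\xi^{(1)}$ and $n=n_1$.

\medskip\noindent
\emph{Step 1: $\Xi=\Xi_y[U-V]$.}
Take $r>|\lambda|+n+K$. Let $\pi(\zeta)$ be the polynomial $\zeta^r+(\text{terms of degree}<n)$ that vanishes on $V$, and let $R$ be its set of roots. The roots are simple when $V$ consists of distinct $r$-th roots of unity, and hence for generic $V$. By continuity it suffices to treat generic $V$. The power sums $p_1,\dots,p_{|\lambda|}$ of $R$ vanish, so $\mathcal D_\lambda(R)=\mathcal D_0(R)\ne0$.

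Let $R_{ij}$ be $R$ with $v_i$ replaced by $u_j$. Let $R_U$ be $R$ with every $v_i$ replaced by $u_i$. Expanding the new rows in the basis of the old ones gives
\[
\frac{\mathcal D_\lambda(R_U)}{\mathcal D_\lambda(R)}=\det\Big[\frac{\mathcal D_\lambda(R_{ij})}{\mathcal D_\lambda(R)}\Big]_{i,j=1}^n,
\qquad\text{and we have}\qquad
\frac{\mathcal D_\lambda(R_{ij})}{\mathcal D_\lambda(R)}=\frac{\mathcal G_\lambda[u_j-v_i]\;\pi(u_j)}{(u_j-v_i)\,\pi'(v_i)} .
\]
Divide this identity by the same identity for $\lambda=0$. Since $\mathcal G_\lambda(R_U)=\mathcal G_\lambda[U-V]$, the claim follows.

\medskip\noindent
\emph{Step 2: averaging over the initial condition.}
Let $y$ consist of the first $K$ particles of the step-Bernoulli configuration, and let $r\le K$. Then $(\mu_1,\dots,\mu_r)$ has probability $\rho^r(1-\rho)^{-\mu_r}$ on the set $0\ge\mu_1\ge\dots\ge\mu_r$. We claim that
\begin{equation}\label{average}
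\EE\,\Xi_y(Z)=\prod_{i=1}^r\varphi(\zeta_i)\qquad\text{whenever}\quad\prod_i\min(1,|1+\zeta_i|)>1-\rho .
\end{equation}
This is the totally asymmetric case of a summation in \cite{TW09}; we include the proof.

The stated condition gives absolute and locally uniform convergence. In $\mathcal D_\mu$, sum over $\mu_1,\dots,\mu_{r-1}$ in this order. The sum over $\mu_j\in[\mu_{j+1},0]$ turns column $j$ into $\zeta^{r-j-1}(1+\zeta)$ minus column $j+1$, and the latter may be dropped. The weighted sum over $\mu_r$ turns the last column into $(1+\zeta)/(\rho+\zeta)$. Extract this factor from each row. The remaining columns are $(\rho+\zeta)\zeta^{r-2},\dots,(\rho+\zeta),1$, and their determinant is $\mathcal D_0(Z)$. This proves \eqref{average}.

Now let $K\ge n+d$. The part of $\Xi_y(U\cup X)$ that is homogeneous of degree $d$ in $X$ is a symmetric function of $X$, and it is determined by its restriction to $d$ variables. By \eqref{average} with $r=n+d$, its expectation is the degree-$d$ part of $\prod\varphi(u_i)\prod\varphi(x_i)$. Substitute $p_k(X)\mapsto-p_k(V)$ and use $\varphi(0)=1$. We conclude that the degree-$d$ Taylor term in $V$ of $\Xi_y[U-V]$ has, as its expectation, the degree-$d$ Taylor term of $\prod_i\varphi(u_i)/\varphi(v_i)$. This holds as long as $\prod_i\min(1,|1+u_i|)>1-\rho$.

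\medskip\noindent
\emph{Step 3: only finitely many Taylor terms matter.}
In the $\bn$-th term of \eqref{liu}, replace $\Xi$ by a function that is holomorphic near $V=0$ and vanishes there to order $d$. Shrink all the $\xi$-contours towards $0$ by a common factor $\delta$. The integral does not change, and it is $\bigO(\delta^{d+\gamma(\bn)})$, where $N_0=0$ and
\[
\gamma(\bn)=\sum_\ell n_\ell^2-\sum_\ell n_\ell n_{\ell+1}-\sum_\ell n_\ell(N_\ell-N_{\ell-1}).
\]
So the integral vanishes if $d+\gamma(\bn)>0$. The quadratic part of $\gamma$ is positive definite. Hence only finitely many pairs $(\bn,d)$ contribute to \eqref{liu}, and this finite set does not depend on $y$ or $K$. The same statement holds for $\Xi=\prod_i\varphi(u_i)/\varphi(v_i)$.

Choose $K\ge\max N_\ell$ so large that $K\ge n_1+d$ for all these pairs. Removing the particles behind the $K$-th does not affect $\mathcal A$. Take the $\xi$-contours to be very small circles around $0$. Take the $\eta$-contours to be circles around $-1$ with radii so close to $1$ that $\prod_i|1+u_i|>1-\rho$ for all contributing $\bn$. These circles enclose $-\rho$. Taking the expectation of \eqref{liu} over $y$ and applying Step 2 proves the proposition for these contours. The general case follows by Cauchy's theorem. \qed

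\end{document}
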